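\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}}
\def\He{\mathbb{H}}
\def\M{\mathbf{M}}
\def\A{\mathbf{A}}
\def\E{\mathbf{E}}
\def\dc{\mathrm{d}_c}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vect}{span}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{exa}[pro]{Example}
\newtheorem{dfi}[pro]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\title[Failure of the closure theorem on Carnot groups]{Failure of the closure theorem for integral Rumin currents on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the closure theorem of Federer and Fleming does not extend to Rumin currents on general Carnot groups. In a group of step two, finite sums of smooth compact surfaces with horizontal boundary, of bounded normal mass, can converge in the flat topology to a current with an atom. More generally, one component of the limit can be any measure carried by a compact set of Minkowski dimension less than four in a Heisenberg subgroup. The surfaces are produced by a localization argument in the group algebra.
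\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The compactness theorem of H. Federer and W. Fleming, \cite{FF}, has two halves. A bounded sequence of normal currents has a flat convergent subsequence, and if its terms are integral currents, so is the limit. A. Julia and P. Pansu, \cite{JP}, established the first half in every Carnot group, for currents dual to Rumin's complex. They present this as a step towards a theory of integral currents, and suggest that compact smooth submanifolds with horizontal boundary should be examples of such currents.

We prove that the second half, the closure theorem, is false. This happens for $2$-dimensional currents in a group of step $2$. If a class of currents on this group contains the above surfaces, and is stable under sums and under flat limits with bounded normal mass, then it contains currents with atoms. It also contains currents whose mass is not carried by any countable union of surfaces. In particular, no such class consists of currents of integration.

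Earlier work deals mostly with Heisenberg groups, where Rumin currents were introduced by B. Franchi, R. Serapioni and F. Serra Cassano, \cite{FSSC}; see also \cite{Vittone}. Below the middle dimension, B. Franchi and P. Pansu, \cite{FP}, identify the integral ones with horizontal Federer-Fleming currents and with the metric currents of \cite{AK}, for which closure is known. Above the middle dimension, they ask whether flat limits of submanifolds of bounded normal mass are currents of integration. Our result gives a negative answer to this question for general Carnot groups. It says nothing about Heisenberg groups themselves, since it uses two different weights in one degree. Nor does it concern the currents dual to other complexes considered in \cite{MT}, \cite{LT}.

Our group is defined by a single quadratic relation, which is not a simple bivector. S. Wenger, \cite{Wenger}, discovered that relations of this kind obstruct fillings by metric integral currents. Here they allow one component of a current to be rearranged at a small cost. Self-similar fillings in Carnot groups appear in the work of R. Young, \cite{Young}.

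\subsection{Rumin forms}

Consider a Carnot group, with dilations $\delta_t$, and a left-invariant Riemannian metric for which the layers are orthogonal. Covectors are graded by their weight under dilations. Let $d_0$ be the part of the exterior differential which preserves weights. It is an algebraic operator. \emph{Rumin forms} are the smooth sections of $\ker d_0\cap(\im d_0)^\perp$. By a theorem of M. Rumin, \cite{Rumin99}, \cite{Rumin05}, for each Rumin form $\alpha$ there is a unique differential form $\Pi\alpha$ such that, at every point,
\begin{equation}\label{eq:Pi}
\Pi\alpha-\alpha\perp\ker d_0,\qquad d\,\Pi\alpha\perp\im d_0 .
\end{equation}
The map $\Pi$ is a differential operator, and Rumin's differential $\dc$ satisfies $d\,\Pi=\Pi\,\dc$.

\begin{exa}\label{exa:G}\textbf{The group $\G$}. Let $g\ge 3$. Let $V$ be a Euclidean space with orthonormal basis $X_1,Y_1,\dots,X_g,Y_g$, and let
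$$
\omega=\sum_{i=1}^g X_i\wedge Y_i,\qquad W=\omega^\perp\subset\Lambda^2V.
$$
We identify vectors and covectors, so $\omega$ is also a symplectic form on $V$. Let $\G$ be the Carnot group with Lie algebra $V\oplus W$, where $W$ is central and
$$
[u,v]=u\wedge v-\frac1g\,\omega(u,v)\,\omega\qquad\text{for }u,v\in V.
$$
The second layer carries the metric induced by $\Lambda^2V$. The map $d_0$ sends $W$ onto $\omega^\perp$ and is injective on $\Lambda^2W$. Hence Rumin $2$-forms on $\G$ can be written $\phi\,\omega+\alpha_3$, where $\phi$ is a function and $\alpha_3$ has weight $3$.
\end{exa}

This is the Lie group attached to the $2$-step nilpotent quotient of the fundamental group of a closed surface of genus $g$. For $g=3$, it has dimension $20$. We put $X=X_1$, $Y=Y_1$, $Z=[X,Y]$. These vectors span a Heisenberg subgroup $\He\subset\G$, with exponential coordinates $(x,y,z)$. Unless otherwise stated, distances are Carnot-Carath\'eodory distances, so $\He$ has Hausdorff dimension $4$.

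\subsection{Rumin currents}

We use the definitions of \cite{JP}. \emph{Rumin currents} are dual to compactly supported Rumin forms, and $\partial_c$ is the transpose of $\dc$. The \emph{mass} $\M$ is dual to the sup norm. The \emph{normal mass} of $T$ is $\mathbf N(T)=\M(T)+\M(\partial_cT)$, and its \emph{flat mass} is $\inf\{\M(R)+\M(S)\,;\,T=S+\partial_cR\}$.

A compact oriented submanifold or a smooth singular chain $C$ defines a Rumin current
$$
T_C(\alpha)=\int_C\Pi\alpha,
$$
and $\partial_cT_C=T_{\partial C}$ by Stokes' formula. Since $\Pi$ involves derivatives, the mass of $T_C$ may be infinite.

\begin{dfi}
A Rumin current is \emph{elementary} if it is a finite sum of currents $T_\Sigma$ of finite normal mass, where each $\Sigma$ is a compact oriented smooth embedded submanifold whose boundary is horizontal or empty.
\end{dfi}

If $T$ is a $2$-dimensional current of finite mass on $\G$, its \emph{flux} is the signed measure $\fl(T)$ defined by
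$$
\int\phi\,d\fl(T)=T(\phi\,\omega).
$$
It is the component of weight $2$ of $T$.

\subsection{Examples}

The following two families of surfaces of $\G$ have finite mass. The computations are done in Lemma \ref{lem:integration}.

\medskip

\textbf{Surfaces in $\He$}. If $\Sigma\subset\He$ has horizontal boundary, then its flux is a nonzero constant times the restriction of $dx\wedge dy$ to $\Sigma$. Under $\delta_t$, the total variation of the flux is multiplied by $t^2$.

\medskip

\textbf{Isotropic ruled surfaces}. Let $L\subset V$ be isotropic for $\omega$. Then $L\oplus\Lambda^2L$ is the Lie algebra of a subgroup $\G_L$. A surface of $\G_L$ which is ruled by horizontal curves has no flux. Under $\delta_t$, its mass is multiplied by $t^3$, although its Riemannian area is in general of order $t^2$ for small $t$.

\subsection{Results}\label{sec:results}

For a compact set $K\subset\He$, let $\cov(K,r)$ be the least number of balls of radius $r$, centered in $\He$, needed to cover $K$.

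\begin{thm}[Failure of closure]\label{thm:main}
Let $K\subset\He$ be a compact set such that
\begin{equation}\label{eq:dimension}
\sum_{j\ge 1}4^{-j}\cov(K,2^{-j})^{1/2}<\infty,
\end{equation}
for instance any compact set of upper Minkowski dimension less than $4$. Let $\mu$ be a finite signed measure on $K$, and let $B\subset\G$ be a ball containing $K$. There are elementary $2$-dimensional currents $T_n$, supported in a fixed compact subset of $\G$, such that
$$
\sup_n\M(T_n)<\infty,\qquad \M(\partial_cT_n)\to0,
$$
and which converge in flat mass to a cycle $T$ of finite mass with
$$
\fl(T)=\mu+\mu',
$$
where $\mu'$ is supported on a finite set disjoint from $B$. The same current $T$ is a flat limit of piecewise smooth integral cycles of bounded mass.
\end{thm}

If $\mu$ is a Dirac mass, then $T$ has an atom. By contrast, a normal $2$-current in Euclidean space gives no mass to sets of zero area. At the other extreme, let $\mu$ be the natural measure on an Ahlfors regular Cantor subset of $\He$ of dimension strictly between $3$ and $4$. Then $\mu$ vanishes on every set of $\sigma$-finite $3$-dimensional Hausdorff measure. This includes the intersection of $\He$ with any $C^1$ surface of $\G$, because in a bounded part of $\He$ a Euclidean ball of radius $r$ is covered by $O(1/r)$ balls of radius $r$. Taking products, one finds that closure fails in every dimension $m\ge2$, see Section \ref{sec:higher}.

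Haar measure on a ball of $\He$ just misses condition \eqref{eq:dimension}. We do not know whether it can occur as a flux.

\medskip

The main step is a statement about curves. A \emph{polygon} is a closed oriented curve made of finitely many horizontal segments $t\mapsto p\,e^{tv}$, with $p\in\G$ and $v\in V$. It is \emph{isotropic} if the directions $v$ of its sides span an isotropic subspace. Polygons are added as de Rham currents, and the group ring of $\G$ acts on currents by left translations.

\begin{thm}[Isotropic decomposition]\label{thm:polygons}
Let $\sigma$ be a polygon in $\G$ and let $v\in V$. There are integers $N,k\ge1$ such that $N(e^v-1)^k\sigma$ is a finite sum of isotropic polygons.
\end{thm}

Thus a finite difference of high order of any polygon has a multiple which bounds a surface without flux. This lets us replace a suitable piece of surface in $\He$ by four superposed copies of half the size, without creating flux elsewhere. When the operation is iterated, the $j$-th step adds a mass of order $4^j\cdot8^{-j}$, and the flux ends up at a point.

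\section{Preliminaries}

\subsection{Localization in group algebras}

We shall use the Artin-Rees property of nilpotent groups, \cite{NG}, \cite[Chapter 11, Section 2]{Passman}. It reads as follows. Let $F$ be a field, $\Gamma$ a finitely generated nilpotent group, and $I$ the augmentation ideal of $F[\Gamma]$. If $M$ is a finitely generated $F[\Gamma]$-module and $M'$ is a submodule, then $M'\cap I^nM\subset IM'$ for some $n$. Here is a standard consequence.

\begin{pro}\label{pro:ore}
Let $\chi:\G\to F^*$ be a homomorphism of abstract groups, extended linearly to $F[\G]$. For every $F[\G]$-module $M$, there is a morphism of modules $M\to M_\chi$ with the following properties.
\begin{enumerate}
\item Every $r\in F[\G]$ with $\chi(r)\ne0$ acts bijectively on $M_\chi$.
\item Every element of the kernel is annihilated by such an $r$.
\end{enumerate}
\end{pro}

\begin{pf}
Let $S=\{r\,;\,\chi(r)\neq0\}$. We want $M_\chi$ to be the module of fractions $S^{-1}M$. The group $\G$ is torsion free and nilpotent, so $F[\G]$ has no zero divisors. It is therefore enough to check Ore's condition: given $r\in F[\G]$ and $s\in S$, there is $s'\in S$ such that $s'r\in F[\G]s$.

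Let $\Gamma$ be generated by the supports of $r$ and $s$, and let $\mathfrak m$ be the kernel of $\chi$ in $F[\Gamma]$. The automorphism $\gamma\mapsto\chi(\gamma)\gamma$ of $F[\Gamma]$ sends $\mathfrak m$ to the augmentation ideal, so $\mathfrak m$ has the Artin-Rees property. The module $M_0=F[\Gamma]/F[\Gamma]s$ satisfies $\mathfrak mM_0=M_0$, since $\chi(s)\ne0$. Hence the submodule $M'$ generated by the class of $r$ satisfies $M'=\mathfrak mM'$. This gives $a\in\mathfrak m$ such that $(1-a)r\in F[\Gamma]s$.
\end{pf}

\subsection{Integration of Rumin forms}

Put $c_g=3g/(2g+1)$.

\begin{lem}\label{lem:integration}
Let $\alpha=\phi\,\omega+\alpha_3$ be a Rumin $2$-form on $\G$.
\begin{enumerate}
\item If $P$ is a smooth singular $2$-chain in $\He$ with horizontal boundary, then
$$
T_P(\alpha)=c_g\int_P\phi\,dx\wedge dy+\int_P\alpha_3 .
$$
\item Let $S$ be parametrized by a smooth map $(t,s)\mapsto h(t,s)$ with values in a left coset of $\G_L$, where $L$ is isotropic. If $\partial_sh$ is horizontal, then $T_S(\alpha)=\int_S\alpha_3$.
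\end{enumerate}
\end{lem}

\begin{pf}
Forms of weight $2$ lie in $\ker d_0$. By \eqref{eq:Pi}, we can thus write $\Pi\alpha=\alpha+\beta_3+\beta_4$, where $\beta_i$ has weight $i$. Let $\zeta$ be the horizontal part of $d\phi$. The component of weight $3$ of $d\,\Pi\alpha$ is $\omega\wedge\zeta+d_0\beta_3$.

On $2$-forms of weight $3$, $d_0$ is the map $W\otimes V\to\Lambda^3V$, $w\otimes v\mapsto-w\wedge v$. If $(w_a)$ and $(v_i)$ are orthonormal bases of $W$ and $V$, then for $\eta\in\Lambda^3V$,
$$
d_0d_0^*\eta=\sum_{a,i}\langle\eta,w_a\wedge v_i\rangle\,w_a\wedge v_i
=3\eta-\frac1g\sum_i\langle\eta,\omega\wedge v_i\rangle\,\omega\wedge v_i .
$$
Indeed, the first sum would equal $3\eta$ if $(w_a)$ were completed by $\omega/\sqrt g$ into an orthonormal basis of $\Lambda^2V$. Since $\langle\omega\wedge\zeta,\omega\wedge v\rangle=(g-1)\zeta(v)$, the form $\omega\wedge\zeta$ is an eigenvector of $d_0d_0^*$, with eigenvalue $(2g+1)/g$. Now \eqref{eq:Pi} gives $\beta_3=-\frac g{2g+1}d_0^*(\omega\wedge\zeta)$, that is,
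\begin{equation}\label{eq:beta}
\beta_3(w,v)=\frac{g}{2g+1}\langle\omega\wedge\zeta,w\wedge v\rangle\qquad\text{for }w\in W,\ v\in V.
\end{equation}
The form $\beta_4$ is a section of $\Lambda^2W$. It vanishes on every $2$-plane which contains a nonzero horizontal vector, so it plays no role in either case.

In case (2), $\omega$ vanishes on $\Lambda^2L$ and $\omega\wedge\zeta$ vanishes on $\Lambda^3L$. So $\phi\,\omega$ and $\beta_3$ pull back to zero.

In case (1), let $\theta$ be the contact form of $\He$ with $\theta(Z)=1$, so that $d\theta=-dx\wedge dy$. For $v\in\vect(X,Y)$, we have $Z\wedge v=-\frac1g\,\omega\wedge v$ in $\Lambda^3V$. By \eqref{eq:beta}, the restriction of $\beta_3$ to $\He$ is
$$
\frac{g-1}{2g+1}\,d\phi\wedge\theta=\frac{g-1}{2g+1}\big(d(\phi\,\theta)+\phi\,dx\wedge dy\big).
$$
The exact term integrates to zero, because $\partial P$ is horizontal. Finally, $\omega$ restricts to $dx\wedge dy$, and $1+\frac{g-1}{2g+1}=c_g$.
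\end{pf}

In both cases, the mass is at most a constant times the Riemannian area. Also, if $\alpha$ is a Rumin $1$-form, then $\Pi\alpha-\alpha$ vanishes on horizontal vectors. So the mass of a horizontal curve is at most its length.

\subsection{Neutral chains}

From now on, a \emph{chain} is an integer combination of images of cubes under maps which are polynomial in exponential coordinates. Two chains are identified if they define the same de Rham current.

Let $\sigma$ be a simple polygon. Let $o\in\G$ be a point such that the $W$-coordinate of $o^{-1}\sigma(s)$ never vanishes. The \emph{cone} over $\sigma$ with vertex $o$ is the chain
$$
(t,s)\mapsto o\,\delta_t(o^{-1}\sigma(s)),\qquad 0\le t\le1.
$$
It is ruled by horizontal curves, and its boundary is $\sigma$. We call it \emph{isotropic} if $o$ and $\sigma$ lie in one left coset of a subgroup $\G_L$, with $L$ isotropic.

A cycle made of horizontal segments is an integral cycle in a finite graph, so it is a sum of simple polygons contained in its support. Moreover, a vertex can always be found by going far enough in a central direction. Hence every isotropic polygon bounds a sum of isotropic cones.

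\begin{dfi}
A $2$-chain is \emph{vertical} if it is a sum of squares in $\He$ on which $dx\wedge dy$ vanishes. It is \emph{neutral} if it is the sum of a vertical chain and of finitely many isotropic cones.
\end{dfi}

For a $2$-chain $C$, let $\A(C)$ be the supremum of $\int_C\alpha$ over differential forms $\alpha$ of pure weight $3$ with $|\alpha|\le1$. It is subadditive and left-invariant. We write $\|\nu\|$ for the total variation of a measure $\nu$.

\begin{pro}\label{pro:cycles}
Let $P$ be a $2$-chain in $\He$, and let $S$ be a neutral chain with $\partial S=\partial P$. Then $T=T_{P-S}$ is a cycle, and
$$
\int\phi\,d\fl(T)=c_g\int_P\phi\,dx\wedge dy,\qquad \M(T)\le\|\fl(T)\|+\A(P)+\A(S).
$$
Furthermore, $T$ is a limit in normal mass of elementary currents. These are supported in a compact set which depends only on a ball containing $P$ and the pieces of $S$.
\end{pro}

\begin{pf}
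Write $S=S'+S''$, where $S'$ is vertical and $S''$ is a sum of isotropic cones. The chain $P'=P-S'$ lies in $\He$, and its boundary $\partial S''$ is a sum of polygons. The first assertions follow from Lemma \ref{lem:integration}, applied to $P'$ and $S''$.

We next approximate a cone $C$ over a simple polygon $\sigma$, assuming that $C$ is isotropic or lies in $\He$. Near a corner, $\sigma$ lies in a coset of the Heisenberg group generated by the two sides. In suitable affine coordinates on the plane of these sides, it is a horizontal lift of the graph of $t\mapsto|t|$. Choose a smooth function $h$, equal to $|t|$ outside $[-1,1]$, with $\int(h(t)-|t|)\,dt=0$. The lift of the graph of $\epsilon h(t/\epsilon)$ joins the two sides smoothly. Doing this at each corner, we get a smooth embedded horizontal loop $\sigma_\epsilon$, which differs from $\sigma$ by arcs of total length $O(\epsilon)$.

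Let $C_\epsilon$ be the part $\epsilon\le t\le1$ of the cone over $\sigma_\epsilon$ with the same vertex $o$. The vertical component of its $t$-derivative is $2t$ times the $W$-coordinate of $o^{-1}\sigma_\epsilon(s)$. So $C_\epsilon$ is immersed for small $\epsilon$. Each circle $t=\mathrm{const}$ is embedded, hence $C_\epsilon$ is a finite sum of thin embedded annuli with horizontal boundary. The difference $C-C_\epsilon$ has area $O(\epsilon)$, and its boundary is horizontal, of length $O(\epsilon)$. By Lemma \ref{lem:integration}, $T_{C_\epsilon}$ is elementary and $\mathbf N(T_C-T_{C_\epsilon})\to0$.

After subtracting cones contained in $\He$ from $P'$, we are left with a $2$-cycle in $\He\simeq\R^3$. It is an integer combination of boundaries of compact semialgebraic sets $U$, each of which is a smooth domain away from a compact semialgebraic set $\Gamma$ of dimension at most $1$. The $\epsilon$-neighborhood of $\Gamma$ for the Euclidean distance has volume $O(\epsilon^2)$. Let $\psi$ be a smooth function which vanishes near $\Gamma$, equals $1$ outside this neighborhood, and has gradient $O(1/\epsilon)$. By the coarea formula and Sard's theorem, some level $\{\psi=t\}$, $0<t<1$, is smooth, is transverse to $\partial U$, and has area $O(\epsilon)$. Rounding the edges of $U\cap\{\psi\ge t\}$, we get a smooth domain whose boundary differs from $\partial U$ by a cycle of area tending to $0$. Lemma \ref{lem:integration} applies again.

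The auxiliary cones can be given a common vertex which depends only on the ball in the statement. This gives the claim on supports.
\end{pf}

\subsection{Automorphisms}

For $s,t>0$, consider the linear map of $V$ which multiplies $X$ by $s$, $Y$ by $t$, and the other basis vectors by $\sqrt{st}$. It multiplies $\omega$ by $st$ and preserves $W$, so it extends to an automorphism $\Phi_{s,t}$ of $\G$. Note that $\Phi_{t,t}=\delta_t$.

The maps $\Phi_{s,t}$ preserve $\He$ and send neutral chains to neutral chains, and so do left translations by elements of $\He$. The norm of $\Phi_{s,t}$ is $\max(s,t)$ on $V$ and $\max(s,t)\sqrt{st}$ on $W$. Therefore
\begin{equation}\label{eq:scaling}
\A(\Phi_{s,t}C)\le\max(s,t)^2\sqrt{st}\ \A(C).
\end{equation}

\section{Isotropic decomposition of polygons}

In this section we prove Theorem \ref{thm:polygons}. We form the module of polygons modulo isotropic ones, and show that it vanishes after localization at any nontrivial character. Reading the finiteness of a module from characters goes back to \cite{DF}. The vanishing is obtained by propagating a fixed point from one nilpotent subgroup to the next, as in Serre's proof of property FA for $SL_3(\Z)$, \cite{Serre}.

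\subsection{The module of polygons}

Let $R=\Q[\G]$ be the algebra of the abstract group $\G$, identified with the rational $0$-chains. For $v\in V$, let $\lambda(v)$ be the horizontal segment from $1$ to $e^v$. Let $\mathcal C$ be the $R$-module of currents generated by the $\lambda(v)$, divided by the submodule spanned by isotropic polygons. The boundary induces a morphism
$$
\partial:\mathcal C\to R,\qquad\partial\lambda(v)=e^v-1.
$$
Let $\mathcal Z$ be its kernel.

For $u,v\in V$ with $\omega(u,v)=0$, we have $e^ue^ve^{-u}e^{-v}=e^{u\wedge v}$. The corresponding path of four segments from $1$ to $e^{u\wedge v}$ is
\begin{equation}\label{eq:commutator}
\lambda(u,v)=(1-e^ue^ve^{-u})\lambda(u)+(e^u-e^{u\wedge v})\lambda(v).
\end{equation}
If $u,v,w$ span an isotropic subspace, then, in $\mathcal C$,
\begin{equation}\label{eq:relation}
(e^{u\wedge v}-1)\lambda(w)=(e^w-1)\lambda(u,v).
\end{equation}
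Indeed, $e^{u\wedge v}$ is central, so the difference of the two sides is an isotropic polygon.

Given a morphism of $R$-modules $f:\mathcal C\to M$, put
$$
\mathcal V(f)=\{v\in V\,;\,f(\lambda(tv))=0\text{ for all }t\in\R\}.
$$
If $\mathcal V(f)=V$, then $f=0$. We shall \emph{normalize} $f$ by subtracting a morphism of the form $c\mapsto(\partial c)\,m_0$, with $m_0\in M$. This does not change $f$ on $\mathcal Z$. If $\partial c$ acts bijectively on $M$, we can achieve $f(c)=0$ in this way.

We write $A^\omega$ for the symplectic orthogonal of $A\subset V$.

\begin{lem}\label{lem:propagation}
Let $A_1,A_2$ be subspaces of $V$ whose sum is isotropic. If $\mathcal V(f)$ contains $A_1^\omega$ and $A_2^\omega$, then it contains $(A_1\cap A_2)^\omega$.
\end{lem}

\begin{pf}
First, if $u,v\in\mathcal V(f)$ and $\omega(u,v)=0$, then $u+v\in\mathcal V(f)$. Indeed, $e^{t(u+v)}=e^{tu}e^{tv}e^{-t^2u\wedge v/2}$ is the end of a path from $1$ whose sides are parallel to $u$ or $v$. This path and the segment $\lambda(t(u+v))$ form an isotropic polygon.

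Now let $v\in(A_1\cap A_2)^\omega$, and write $v=v_1+v_2$ with $v_i\in A_i^\omega$. Put $A=A_1+A_2$. If $v\in A$, then $v\in A_1^\omega$ and we are done. Otherwise $\omega(\cdot,v)$ does not vanish on $A^\omega$, so there is $a\in A^\omega$ with $\omega(v_1+a,v)=0$. The vectors $v_1+a\in A_1^\omega$ and $v_2-a\in A_2^\omega$ are then orthogonal for $\omega$, and their sum is $v$.
\end{pf}

\subsection{Central translations}

\begin{lem}\label{lem:center}
For every $m\in\mathcal Z$ and $w\in W$, some power of $e^w-1$ annihilates $m$.
\end{lem}

\begin{pf}
The algebra $\Q[W]$ of the center is a central subring of $R$. Let $\mathfrak p$ be a prime ideal of $\Q[W]$ other than the augmentation ideal, and let $f:\mathcal C\to\mathcal C_{\mathfrak p}$ be the localization map. We claim that $f$ vanishes on $\mathcal Z$.

The set $W_0=\{w\in W\,;\,e^w-1\in\mathfrak p\}$ is a proper subgroup of $W$. Call a pair $(u,v)$ \emph{good} if $\omega(u,v)=0$ and $u\wedge v\notin W_0$. In that case $e^{u\wedge v}-1$ acts bijectively on $\mathcal C_{\mathfrak p}$. The group $W$ is generated by the bivectors $u\wedge v$ with $\omega(u,v)=0$: take real multiples of products of basis vectors with distinct indices, and of the $(X_i+X_j)\wedge(Y_i-Y_j)$. So there is a good pair $(u,v)$. Normalize $f$ so that $f(\lambda(u,v))=0$.

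By \eqref{eq:relation}, whenever $(u',v')$ is good and $f(\lambda(u',v'))=0$, the set $\mathcal V(f)$ contains $\{u',v'\}^\omega$. In particular, it contains $A_1^\omega$, where $A_1=\vect(u,v)$. As $g\ge3$, there is a vector $a\in A_1^\omega\setminus A_1$. At least one of the pairs $(a,v)$ and $(u-a,v)$ is good; call it $(u',v)$. Both $u'$ and $v$ belong to $A_1^\omega\subset\mathcal V(f)$, so $f(\lambda(u',v))=0$ by \eqref{eq:commutator}. Hence $\mathcal V(f)$ contains $A_2^\omega$, where $A_2=\vect(u',v)$.

The sum $A_1+A_2$ is isotropic and $A_1\cap A_2=\R v$. Lemma \ref{lem:propagation} gives $v^\omega\subset\mathcal V(f)$. Exchanging the roles of $u$ and $v$, we get $u^\omega\subset\mathcal V(f)$. The same lemma, applied to $\R u$ and $\R v$, gives $\mathcal V(f)=V$. This proves the claim.

Thus no prime ideal of $\Q[W]$ other than the augmentation ideal contains the annihilator of $m$. The radical of this annihilator therefore contains $e^w-1$.
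\end{pf}

\subsection{Horizontal translations}

\begin{lem}\label{lem:character}
Let $F$ be a field containing $\Q$, and let $\chi:\G\to F^*$ be a nontrivial homomorphism which is trivial on $W$. For every $m\in\mathcal Z$, there is $r\in R$ such that $rm=0$ and $\chi(r)\ne0$.
\end{lem}

\begin{pf}
Let $f:\mathcal C\to(F\otimes_\Q\mathcal C)_\chi$ be given by Proposition \ref{pro:ore}. Call $u\in V$ \emph{good} if $\chi(e^u)\ne1$. The other vectors form a proper subgroup of $V$. Choose a good vector $u$, and normalize $f$ so that $f(\lambda(u))=0$.

Let $v\in u^\omega$. Relation \eqref{eq:relation} with $w=u$ gives $(e^u-1)f(\lambda(u,v))=0$, so $f(\lambda(u,v))=0$. Then \eqref{eq:commutator} gives $(e^u-e^{u\wedge v})f(\lambda(v))=0$. Since $\chi(e^u-e^{u\wedge v})\ne0$, we get $f(\lambda(v))=0$. Thus $u^\omega\subset\mathcal V(f)$.

Pick $a\in u^\omega\setminus\R u$. One of $a$ and $u-a$ is good; call it $u'$. It belongs to $\mathcal V(f)$, so the same argument gives $u'^{\,\omega}\subset\mathcal V(f)$. By Lemma \ref{lem:propagation}, $\mathcal V(f)=V$, and so $f(m)=0$.

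Hence $1\otimes m$ is annihilated by some $r'\in F[\G]$ with $\chi(r')\ne0$. Write $r'=\sum b_ir_i$, where $r_i\in R$ and the $b_i\in F$ are linearly independent over $\Q$. Each $r_i$ annihilates $m$, and $\chi(r_i)\neq0$ for some $i$.
\end{pf}

\subsection{Proof of Theorem \ref{thm:polygons}}

\begin{pf}
Let $m\in\mathcal Z$ be the class of $\sigma$. Let $J$ be the image of its annihilator in the commutative ring $\Q[\G/W]$. Apply Lemma \ref{lem:character} to the fraction fields of the quotients of this ring by prime ideals. It shows that no prime ideal other than the augmentation ideal contains $J$. So some power $(e^v-1)^n$ belongs to $J$. This means that
\begin{equation}\label{eq:nilpotent}
(e^v-1)^nm=\sum_i(e^{w_i}-1)r_im,
\end{equation}
for finitely many $w_i\in W$ and $r_i\in R$.

Let $\Gamma$ be the group generated by $e^v$, the $e^{w_i}$ and the supports of the $r_i$. Being a subgroup of a finitely generated nilpotent group, $\Gamma\cap W$ is finitely generated. So the ideal $\mathfrak a\subset\Q[\Gamma]$ generated by the $\gamma-1$, $\gamma\in\Gamma\cap W$, is generated by finitely many of these central elements. Let $M=\Q[\Gamma]m$. By Lemma \ref{lem:center}, $\mathfrak a^lM=0$ for some $l$.

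The ring $\Q[\Gamma]/\mathfrak a$ is commutative, so \eqref{eq:nilpotent} implies $(e^v-1)^nM\subset\mathfrak aM$. Iterating, we get $(e^v-1)^{nl}m=0$. In other words, $(e^v-1)^{nl}\sigma$ is a rational combination of isotropic polygons. It remains to clear denominators.
\end{pf}

\section{Limits of cycles}

\subsection{A surface with vanishing moments}

Let $\pi:\He\to\R^2$ be the projection $(x,y,z)\mapsto(x,y)$. Let $\tau_1,\tau_2$ be the unit translations of $\R^2$, and let $\square$ be the unit square.

\begin{lem}\label{lem:planar}
There are integers $N,k\ge1$ with the following property. Let $q$ belong to the ideal of $\Z[\tau_1^{\pm1},\tau_2^{\pm1}]$ generated by $(\tau_1-1)^k$ and $(\tau_2-1)^k$. If $C$ is a $2$-chain in $\He$ with $\pi_\#C=Nq\,\square$, then $\partial C$ bounds a neutral chain.
\end{lem}

\begin{pf}
For $i=1,2$, the boundary of $(\tau_i-1)\square$ is a closed path which encloses zero signed area. It lifts to a polygon $\sigma_i$ in $\He$. By Theorem \ref{thm:polygons}, there are $N$ and $k$ such that $N(e^X-1)^{k-1}\sigma_1$ and $N(e^Y-1)^{k-1}\sigma_2$ bound sums of isotropic cones.

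A suitable integer combination $c$ of translates of these two cycles by elements of $\He$ has the same projection as $\partial C$. The homotopy $(x,y,tz)$, $0\le t\le1$, then shows that $\partial C-c$ bounds a vertical chain.
\end{pf}

Fix $N$ and $k$. Consider integer valued functions on $\R$ of the form $h=\sum h_i1_{[i,i+1)}$, with finite sums. The integral of $t^j$ over $[i,i+1]$ is a monic polynomial of degree $j$ in $i$. This has two consequences. First, the moments of $h$ of order less than $k$ all vanish if and only if $(\tau-1)^k$ divides $\sum h_i\tau^i$. Second, there is such a function $f$ with
$$
b:=\int f\,dt>0,\qquad\int t^jf(t)\,dt=0\quad\text{for }1\le j<k.
$$
Let $P$ be the chain in the plane $\{z=0\}\subset\He$ with multiplicity $Nf(x)f(y)$. Put
$$
P_{s,t}=\Phi_{s,t}P,\qquad Q_n=\delta_{2^{-n}}P.
$$

The moments of $f(t/2)-2f(t)$ of order less than $k$ vanish. Hence Lemma \ref{lem:planar} applies to each of the four chains
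\begin{equation}\label{eq:moves}
P_{2,2}-4P,\qquad P_{2,1}-P_{1,2},\qquad(e^X-1)^kP,\qquad(e^Y-1)^kP.
\end{equation}
We fix a neutral filling of the boundary of each of them.

Let $\rho_n$ be the measure $\phi\mapsto4^n\int_{Q_n}\phi\,dx\wedge dy$. Its integral is $Nb^2$, its total variation does not depend on $n$, and its support shrinks to the origin.

\subsection{Concentration at a point}

The first chain in \eqref{eq:moves} already yields an atom. It gives a neutral chain $S$ with $\partial S=\partial(Q_0-4Q_1)$. Then
$$
C_n=4^nQ_n-Q_0+\sum_{i=0}^{n-1}4^i\,\delta_{2^{-i}}S
$$
is a cycle. By \eqref{eq:scaling}, $\A(4^i\delta_{2^{-i}}S)\le2^{-i}\A(S)$ and $\A(4^nQ_n)\le2^{-n}\A(P)$. By Proposition \ref{pro:cycles}, the masses of the $T_{C_n}$ are bounded. Their fluxes $c_g(\rho_n-\rho_0)$ converge to a measure with an atom of size $c_gNb^2$ at the origin.

The classical closure theorem does not apply to the $C_n$, because their Riemannian areas are unbounded.

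\subsection{Moving the flux}

From now on, the ball $B$ is fixed. The word \emph{bounded} and the symbol $\lesssim$ refer to constants which depend only on $B$, on $g$, and on the choices made so far.

All the neutral chains used below are sums of pieces of two kinds. The first kind are images of the four fixed fillings under a map $\Phi_{s,t}$ with $s,t\le1$, followed by translation by a bounded element of $\He$. The second kind are vertical cylinders of bounded height over bounded curves. So these pieces stay in a fixed ball $B'$. The \emph{cost} of a $2$-chain $C$ in $\He$ is the infimum of $\A(S)$ over neutral chains $S$ with pieces in $B'$ and $\partial S=\partial C$.

Call a measure on $\He$ \emph{dyadic} if it has finite support and takes values in $\Z[1/2]$. Such a measure $\nu$ is an element of the group ring, and $4^n\nu Q_n$ is a chain for large $n$. Put
$$
\E(\nu)=\limsup_{n\to\infty}\ \mathrm{cost}(4^n\nu Q_n).
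$$
Then $\E(-\nu)=\E(\nu)$ and $\E(\nu+\nu')\le\E(\nu)+\E(\nu')$.

\begin{lem}\label{lem:differences}
Let $\ell=2^{-j}\le1$, let $p\in\He$ be bounded, and let $D$ be one of
$$
(e^{\ell X}-1)^k,\qquad(e^{\ell Y}-1)^k,\qquad e^{tZ}-1\quad\text{with }|t|\le\ell^2.
$$
Then, for every $a\in\Z[1/2]$,
$$
\E(a\,pD)\lesssim\ell^2|a|^{1/2}+\ell\,|a| .
$$
\end{lem}

\begin{pf}
Assume first that $a=r^2$, where $r=2^{-i}\le\ell$. We show that $\E(a\,pD)\lesssim\ell^2r$. By the first chain in \eqref{eq:moves} and by \eqref{eq:scaling}, for $n\ge i$,
$$
\mathrm{cost}(4^{n-i}Q_n-Q_i)\lesssim\sum_{h\ge i}4^{h-i}8^{-h}\lesssim r^3.
$$
So it is enough to bound the cost of $pDQ_i$. Note that $Q_i=P_{r,r}$.

If $D=e^{tZ}-1$, the vertical cylinder of height $t$ over $p\,\partial Q_i$ gives a cost $\lesssim|t|\,r\le\ell^2r$.

If $D=(e^{\ell X}-1)^k$, we first stretch $Q_i$ in the direction of $X$. Apply $\Phi_{s,r^2/2s}$ to the second chain in \eqref{eq:moves}. For $r\le s\le1$, this gives
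$$
\mathrm{cost}(P_{2s,r^2/2s}-P_{s,r^2/s})\lesssim s^2r.
$$
Summing over $s=r,2r,\dots,\ell/2$, we replace $Q_i$ by $P_{\ell,r^2/\ell}$ at a cost $\lesssim\ell^2r$. Now $DP_{\ell,r^2/\ell}$ is the image under $\Phi_{\ell,r^2/\ell}$ of the third chain in \eqref{eq:moves}, so its cost is $\lesssim\ell^2r$ as well. The case of $Y$ is symmetric.

In general, write $|a|$ as a finite sum $a_j4^{-j}+\sum_{i>j}a_i4^{-i}$, where $a_j\ge0$ is an integer and $a_i\in\{0,1,2,3\}$ for $i>j$. If $a_i\ne0$, then $2^{-i}\le|a|^{1/2}$. By subadditivity,
$$
\E(a\,pD)\lesssim a_j\ell^3+\ell^2\sum_{i>j}a_i2^{-i}\lesssim\ell\,|a|+\ell^2|a|^{1/2}.
$$
\end{pf}

The \emph{moments} of a measure on $\He$ will be the integrals of $x^\alpha y^\beta$ for $0\le\alpha,\beta<k$.

\begin{lem}\label{lem:local}
Let $\ell=2^{-j}\le1$ and let $p\in\He$ be bounded. Let $\nu$ be a dyadic measure with a bounded number of atoms, all of which lie at distance $\lesssim\ell$ from $p$ and project into $\ell\Z^2$. If the moments of $\nu$ vanish, then
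$$
\E(\nu)\lesssim\ell^2\|\nu\|^{1/2}+\ell\,\|\nu\|.
$$
\end{lem}

\begin{pf}
In this proof, $\tau_1,\tau_2$ denote the translations of step $\ell$. After a change of origin, $\pi_\#\nu$ is a polynomial of bounded degree in $\tau_1,\tau_2$. Euclidean division gives
$$
\pi_\#\nu=q_1\,(\tau_1-1)^k+q_2\,(\tau_2-1)^k+q_3,
$$
where $q_3$ has degree less than $k$ in each variable. The $q_i$ have bounded degree, and their coefficients belong to $\Z[1/2]$ and are $\lesssim\|\nu\|$ in absolute value. The measure $q_3$ is supported on a $k\times k$ grid and has vanishing moments, so $q_3=0$.

Lift each monomial of $q_1$ and $q_2$ to a point at distance $\lesssim\ell$ from $p$. Subtract from $\nu$ the corresponding measures $a\,p'(e^{\ell X}-1)^k$ and $a\,p'(e^{\ell Y}-1)^k$. What remains has zero projection, and has a bounded number of atoms, at distance $\lesssim\ell$ from $p$. Two such atoms with the same projection differ by $e^{tZ}$, where $|t|\lesssim\ell^2$. So the remainder is a sum of a bounded number of measures $a\,p'(e^{tZ}-1)$, with $|t|\le\ell^2$ and $|a|\lesssim\|\nu\|$. Apply Lemma \ref{lem:differences} to each term.
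\end{pf}

\subsection{Proof of Theorem \ref{thm:main}}

The summation of a concave cost over a tree of scales is borrowed from branched transport, \cite{Xia}. At each vertex of the tree we keep finitely many moments, as in the fast multipole method, \cite{GR}.

\begin{pf}
For $j\ge1$, cover $K$ by $\cov(K,2^{-j})$ balls of radius $2^{-j}$. Move each center within $\He$ by a distance $\lesssim2^{-j}$, so that it projects into $2^{-j}\Z^2$. Let $K_j$ be the resulting set. Let $K_0=\{p_0\}$, where $p_0=e^{hZ}$ and $h$ is so large that the points $p_0e^{\alpha X+\beta Y}$, $0\le\alpha,\beta<k$, lie outside $B$. We regard the $K_j$ as the levels of a tree: for $j\geq1$ and $p\in K_j$, choose a parent $p^*\in K_{j-1}$ at distance $\lesssim2^{-j}$. Every descendant of $p\in K_j$ is then at distance $\lesssim2^{-j}$ from $p$.

Let $L_0,\dots,L_{k-1}$ be the Lagrange polynomials for the nodes $0,\dots,k-1$. They are integer valued on $\Z$. By continuity, they preserve the $l$-adic integers for every prime $l$, so they map $\Z[1/2]$ to itself. For $p\in K_j$ and a compactly supported measure $\nu$ on $\He$, let $I_p\nu$ be the measure which gives the point $p\,e^{2^{-j}(\alpha X+\beta Y)}$, $0\le\alpha,\beta<k$, the weight
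$$
\int L_\alpha\big(2^j(x-x(p))\big)\,L_\beta\big(2^j(y-y(p))\big)\,d\nu .
$$
It has the same moments as $\nu$. If $\nu$ is dyadic and carried by descendants of $p$, then $I_p\nu$ is dyadic and $\|I_p\nu\|\lesssim\|\nu\|$.

Put $\mu_0=\mu/(c_gNb^2)$. For $J\ge1$, push $\mu_0$ to nearest points of $K_J$, and round the weights slightly towards zero. This gives dyadic measures $\nu_J$ on $K_J$ such that $\|\nu_J\|\le\|\mu_0\|$ and $\nu_J\to\mu_0$ weakly. For $p\in K_j$, $j\le J$, let $\nu_J^p$ be the part of $\nu_J$ carried by the descendants of $p$ at level $J$. If $j=J$, then $I_p\nu^p_J=\nu^p_J$. Therefore
$$
\nu_J':=\nu_J-I_{p_0}\nu_J=\sum_{j=1}^J\sum_{p\in K_j}\big(I_p\nu_J^p-I_{p^*}\nu_J^p\big).
$$
Lemma \ref{lem:local} applies to each term, with $\ell=2^{-j}$. Since $\sum_{p\in K_j}\|\nu^p_J\|\le\|\mu_0\|$, the Cauchy-Schwarz inequality gives
$$
\E(\nu'_J)\lesssim\sum_{j\ge1}\Big(4^{-j}\cov(K,2^{-j})^{1/2}\,\|\mu_0\|^{1/2}+2^{-j}\|\mu_0\|\Big).
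$$
By \eqref{eq:dimension}, the right hand side is finite. It does not depend on $J$.

Choose $n=n(J)\ge J$ and a neutral chain $S_J$, with pieces in $B'$, such that
$$
\partial S_J=\partial(4^n\nu'_JQ_n),\qquad\A(S_J)\le\E(\nu'_J)+1.
$$
Let $C_J=4^n\nu'_JQ_n-S_J$. This is a piecewise smooth integral cycle. By Proposition \ref{pro:cycles}, the flux of $T_{C_J}$ is the convolution $c_g\,\nu'_J*\rho_n$. Its total variation is $\lesssim\|\mu_0\|$. As $J\to\infty$, it converges weakly to
$$
c_gNb^2(\mu_0-I_{p_0}\mu_0)=\mu-I_{p_0}\mu .
$$
Moreover, $\A(4^n\nu'_JQ_n)\lesssim2^{-n}\|\mu_0\|$. So the $T_{C_J}$ are cycles of uniformly bounded mass, supported in a fixed compact set.

By \cite[Theorem 1]{JP}, Rumin currents of bounded normal mass supported in a given compact set form a flat compact set. Hence a subsequence of $(T_{C_J})$ converges in flat mass to a cycle $T$ of finite mass. Flat convergence implies convergence on each test form, so $\fl(T)=\mu+\mu'$ with $\mu'=-I_{p_0}\mu$. This measure has finite support, disjoint from $B$.

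Finally, Proposition \ref{pro:cycles} provides elementary currents $T_J$, supported in a fixed compact set, with $\mathbf N(T_J-T_{C_J})\le1/J$. Along the same subsequence, they have the required properties.
\end{pf}

\subsection{Higher dimensions}\label{sec:higher}

Let $m\ge3$, and let $\mathbb S$ be the unit sphere of $\R^{m-1}$. The product $\G\times\R^{m-1}$ is a Carnot group of step $2$, on which $d_0$ acts through the first factor. Its Rumin forms are the sums $\sum_I\alpha_I\wedge dt_I$, where the $\alpha_I$ are Rumin forms on $\G$ depending on $t\in\R^{m-1}$. By \eqref{eq:Pi}, $\Pi$ acts on each $\alpha_I$ separately.

It follows that the currents $T_n\times\mathbb S$, with $T_n$ as in Theorem \ref{thm:main}, are elementary, of dimension $m$, and have bounded normal mass. They converge weakly to $T\times\mathbb S$, and therefore in flat mass by \cite[Theorem 1]{JP}. If $\mu$ is a Dirac mass, the limit gives positive mass to a horizontal sphere of dimension $m-2$. So the closure theorem fails in every dimension $m\ge2$.

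\end{document}
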